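\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\bk{\Bbbk}
\def\LL{\mathbb L}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\square$\vspace{2mm}}

\title{A Kneser--Milnor Theorem in Rational Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the monoid of oriented rational Poincar\'e duality types of dimension $n$ under connected sum, with no hypothesis on the fundamental group. If $4$ does not divide $n$, every type is a connected sum of indecomposable types in a unique way. If $4$ divides $n$, the only relations are those between rational quadratic forms. Consequently connected summands of closed oriented manifolds can be cancelled up to rational homotopy, in every dimension. We also prove a rational form of Kneser's splitting theorem, and we show that the connected sum of a rationally inflexible manifold with any other manifold is inflexible.
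\end{abstract}

\section{Introduction}

Kneser and Milnor proved that a closed oriented $3$-manifold is a connected sum of indecomposable manifolds and that the summands are unique, \cite{Kn}, \cite{Mi}. In higher dimensions uniqueness fails, and so does cancellation. For instance $S^2\times S^2$ and $\mathbb CP^2\#\overline{\mathbb CP}{}^2$ are not homotopy equivalent, but they become diffeomorphic after adding a copy of $\mathbb CP^2$. Many failures of this kind, also up to homotopy and for simply connected manifolds, are given by Bokor, Crowley, Friedl, Hebestreit, Kasprowski, Land and Nicholson, \cite{B+}.

Fix a field $\bk$ of characteristic zero and an integer $n\geq 2$. All manifolds are closed, connected, oriented and of dimension $n$. We write $M\simeq_\bk N$ if the Sullivan algebras of polynomial forms on $M$ and $N$, with coefficients in $\bk$, are joined by quasi-isomorphisms which respect the fundamental classes. For simply connected manifolds and $\bk=\mathbb Q$ this is oriented rational homotopy equivalence. The two manifolds above are equivalent in this sense, which leads to:

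\head{Question 1.} {\it Does $M\# P\simeq_\bk N\# P$ imply $M\simeq_\bk N$?}

\vspace{2mm}
More generally, consider the commutative cochain algebras whose cohomology is connected, finite dimensional and satisfies Poincar\'e duality in dimension $n$, each with a chosen fundamental class. Their oriented quasi-isomorphism classes, called {\it types}, form a commutative monoid $\cP_n(\bk)$ under connected sum. The unit is the type of $S^n$.

\head{Question 2.} {\it To what extent is the decomposition of a type into indecomposable types unique?}

\vspace{2mm}
The corresponding questions for products and wedges were treated, for spaces with positive weights, by Body and Douglas, \cite{BD}, and by Douglas and Renner, \cite{DR}. For products see also the recent preprint \cite{UF}. For connected sums, the results we know concern algebras without differential: Harrison's uniqueness theorem for direct sums of forms of degree at least three, \cite{Ha}, and the work of Smith and Stong on Poincar\'e duality algebras, \cite{SS}. They do not answer our questions, because an indecomposable type may have decomposable cohomology (see the end of Section 6). As far as we know, both questions were open even for simply connected manifolds. Our main result answers them.

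\head{Theorem 1.} {\it If $4$ does not divide $n$, then $\cP_n(\bk)$ is a free commutative monoid. If $4$ divides $n$, then $\cP_n(\bk)$ is the product of a free commutative monoid with the monoid of isometry classes of nondegenerate quadratic forms over $\bk$. In particular:
\begin{enumerate}
\item cancellation holds in $\cP_n(\bk)$ for all $n$ and $\bk$;
\item decompositions into indecomposable types are unique if $4\nmid n$, and for all $n$ if $\bk=\mathbb R$ or $\mathbb C$.
\end{enumerate}}

The restriction in the second assertion is necessary, since the rational forms $\langle 1,1\rangle$ and $\langle 2,2\rangle$ are isometric.

\vspace{2mm}
We work with Lie models. A type is described by a {\it Poincar\'e pair} $(L,\omega)$, where:
\begin{enumerate}
\item $L=(\LL(V),d)$ is a complete free differential graded Lie algebra with decomposable differential, and $V$ is finite dimensional and concentrated in degrees $0,\dots,n-2$;
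\item $\omega$ is a decomposable cycle of degree $n-2$ whose quadratic part $\omega_2\in V\otimes V$ is nondegenerate.
\end{enumerate}
An isomorphism $(L,\omega)\cong(L',\omega')$ is an isomorphism $L\to L'$ which sends $\omega$ to a cycle homologous to $\omega'$. The connected sum is defined with the free product:
$$(L,\omega)\#(L',\omega')=(L\ast L',\omega+\omega').$$
For a manifold, $L$ models the complement of a disc, $\omega$ is the attaching class of the top cell, and the bilinear form on $V$ inverse to $\omega_2$ is, up to signs, the intersection form.

Denote by $W(L)$ the closed subspace of $L$ spanned by the boundaries and the brackets of two cycles. The main tool is that such Whitehead products can be absorbed by an automorphism.

\head{Proposition 1.} {\it Let $(L,\omega)$ be a Poincar\'e pair and let $\eta\in W(L)$ have degree $n-2$. Suppose that $\eta_2\in Y\otimes Y$ for some isotropic graded subspace $Y\subset V$. Then $(L,\omega+\eta)$ is a Poincar\'e pair isomorphic to $(L,\omega)$.}

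\vspace{2mm}
Earlier normal forms for $\omega$ are due to Stasheff, \cite{St}, and Kontsevich, \cite{Ko}, who make it quadratic by a change of generators. Here the change of generators has to commute with $d$. We construct it by Moser's path method, \cite{Mo}. A first consequence is the dictionary we need, valid for all fundamental groups.

\head{Proposition 2.} {\it Types correspond bijectively to isomorphism classes of Poincar\'e pairs. The pair of $M\#N$ is the connected sum of the pairs of $M$ and $N$.}

\vspace{2mm}
Let $Z\subset V$ be the space of linear parts of cycles of $L$. For a simply connected manifold this is the image of the Hurewicz map in degrees less than $n$. We call a pair {\it reduced} if $Z$ is isotropic, and {\it elementary} if $d=0$ and $\omega$ is quadratic. For example $S^a\times S^{n-a}$ is elementary.

\head{Proposition 3.} {\it Every Poincar\'e pair is isomorphic to the connected sum of a reduced pair and an elementary pair. Both are unique up to isomorphism.}

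\vspace{2mm}
Reduced pairs behave like $3$-manifolds, with $L$ in the role of the fundamental group.

\head{Theorem 2.} {\it Let $(L,\omega)$ be a reduced pair.
\begin{enumerate}
\item Every free product decomposition $L=A\ast B$ gives an isomorphism $(L,\omega)\cong(A,\omega_A)\#(B,\omega_B)$, where $\omega_A$ and $\omega_B$ are the projections of $\omega$.
\item The pair $(L,\omega)$ is a connected sum of indecomposable reduced pairs, which are unique up to order and isomorphism.
\end{enumerate}}

The proof uses the self-duality of the augmentation ideal of the enveloping algebra of $L$. The use of the augmentation ideal to split a Poincar\'e complex goes back to Turaev, in dimension three, \cite{Tu}.

\vspace{2mm}
Our last result concerns mapping degrees. A manifold is {\it inflexible} if its self-maps have degree $0$ or $\pm1$. We call it {\it rationally inflexible} if the endomorphisms of its rational minimal Sullivan model have this property. Simply connected examples are given in \cite{AL} and \cite{CL}. Crowley and L\"oh, \cite{CL}, prove that certain connected sums are inflexible, under hypotheses on all the summands. A hypothesis on one summand is enough.

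\head{Theorem 3.} {\it If $M$ is rationally inflexible, then $M\#N$ is rationally inflexible, hence inflexible, for every $N$.}

\vspace{3mm}
Section 2 contains the facts on Lie algebras which do not involve duality. Propositions 1, 2 and 3 occupy Sections 3, 4 and 5, and the three theorems are deduced in Section 6.

\section{Minimal Lie algebras}

\subsection{Notation}

Let $V$ be a finite dimensional vector space, graded in lower degrees $\geq0$. We denote by $\LL(V)$ and $T$ the free graded Lie algebra and the tensor algebra on $V$, both completed with respect to word length. Thus $\LL(V)\subset I\subset T$, where $I$ is the augmentation ideal. We write $L^{\geq m}$ and $I^m$ for the parts of length at least $m$. Completion changes nothing if $V_0=0$.

In each degree these spaces are inverse limits of finite dimensional spaces, that is, duals of ordinary vector spaces. Hence continuous linear maps between them have closed images, and the K\"unneth formula holds for the completed tensor product $\widehat\otimes$. All maps are continuous.

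A {\it minimal Lie algebra} is a differential graded Lie algebra $L=(\LL(V),d)$ with $dV\subset L^{\geq2}$. We identify $V$ with $L/L^{\geq2}=I/I^2$, and $V\otimes V$ with $I^2/I^3$. The image of $x\in I$ in $V$ is its {\it linear part} $\bar x$. The image of $x\in I^2$ in $V\otimes V$ is its {\it quadratic part} $x_2$. The map induced on $V$ by a morphism or a derivation $g$ is denoted by $\bar g$. A morphism of minimal Lie algebras with bijective linear part is an isomorphism.

The free product of $A=\LL(V_A)$ and $B=\LL(V_B)$ is $A\ast B=\LL(V_A\oplus V_B)$. If $L=A\ast B$, we denote by $e_A$ the endomorphism of $L$, and also of $T$, which is the identity on $A$ and zero on $B$. Applying $e_A$ and $e_B$ to cycles shows that $Z=Z_A\oplus Z_B$.

\subsection{Retracts}

The following is a form of Fitting's lemma. Decompositions of this kind are also used for products in \cite{UF}.

\head{Lemma 1.} {\sl Let $L$ be a minimal Lie algebra, and let $V'\subset V$ be one of the following subspaces:
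\begin{enumerate}
\item $V'=\bigcap_m\bar g^m(V)$, where $g$ is an endomorphism of $L$;
\item $V'=\ker\bar\theta$, where $\theta$ is a derivation of degree $0$ which commutes with $d$ and whose linear part is a projector.
\end{enumerate}
Then $L$ contains a minimal differential Lie subalgebra freely generated by a lift of $V'$.}

\head{Proof.} We first construct an idempotent endomorphism $\varepsilon$ of $L$ with $\bar\varepsilon(V)=V'$. It suffices to do so, compatibly, on the finite dimensional quotients $L/L^{\geq m}$.

In the first case take the projection onto the image of a high power of $g$ along its kernel. In the second case the eigenvalues of $\theta$ are non-negative integers, and its generalized eigenspaces satisfy $[L_{(i)},L_{(j)}]\subset L_{(i+j)}$. Take the projection onto $L_{(0)}$ along the sum of the others. In both cases we project onto a differential subalgebra along a differential ideal.

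Now lift $\bar\varepsilon(V)$ to the image of $\varepsilon$, and $\ker\bar\varepsilon$ to the kernel of $\varepsilon$. The two lifts together generate $L$ freely, and $\varepsilon(L)$ is the subalgebra generated by the first one. \fin

\subsection{Products of cycles}

Let $P\subset I^2$ be the closed subspace spanned by $d(I^2)$ and the products of two cycles of $I$.

\head{Lemma 2.} {\sl The linear part of a cycle of $I$ lies in $Z$, and the quadratic part of an element of $P$ lies in $Z\otimes Z$. Moreover $P\cap L\subset W(L)$.}

\head{Proof.} Symmetrization is an isomorphism of complexes from the completed symmetric algebra of $L$ to $T$ (Poincar\'e--Birkhoff--Witt). By the K\"unneth formula every cycle of $I$ is therefore, up to a boundary, a limit of sums of products $z_1\cdots z_m$ of cycles of $L$. Since $dI\subset I^2$ and $d(I^2)\subset I^3$, the first two assertions follow.

Let $\pi:I\to L$ be the retraction which vanishes on the symmetric powers of order at least two. It commutes with $d$. By naturality of symmetrization, $\pi(z_1\cdots z_m)$ is a linear combination of brackets of length $m$ in the $z_i$. Hence $\pi(P)\subset W(L)$. \fin

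\subsection{The augmentation ideal of a free product}

Let $L=A\ast B$. Then $I=TV_A\oplus TV_B$ as a differential left $T$-module. Denote the two projections by $p_A$ and $p_B$. Their linear parts are $\bar e_A$ and $\bar e_B$.

By a {\it module endomorphism} of $I$ we mean a $T$-linear chain map $f:I\to I$ of degree $0$. Since $f(zw)=zf(w)$, it preserves $P$. So does every endomorphism of $L$. Both kinds of maps therefore act on
$$Q=\{\hbox{cycles of }I^2\}/P.$$

\head{Lemma 3.} {\sl On $Q$ we have $e_A=p_A$, $e_B=p_B$ and $e_A+e_B=1$. For every module endomorphism $f$ of $I$, the maps $p_Bfp_A$ and $p_Afp_B$ vanish on $Q$. In particular $p_A$ commutes with $f$ on $Q$.}

\head{Proof.} Let $K\subset I^2$ be the closed span of the words which contain a letter of $V_A$ and a letter of $V_B$. As a complex, $K$ is the product of the alternating tensor products
$$I_A\widehat\otimes I_B\widehat\otimes I_A\widehat\otimes\cdots,\qquad I_B\widehat\otimes I_A\widehat\otimes I_B\widehat\otimes\cdots$$
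with at least two factors. By the K\"unneth formula, every cycle of $K$ lies in $P$.

Let $x$ be a cycle of $I^2$. Then $p_Ax-e_Ax$ and $p_Bx-e_Bx$ are cycles of $K$, which gives the first assertion. Next, $e_Ax\in V_A\cdot I$. By $T$-linearity $p_Bf(e_Ax)$ is a cycle of $V_A\cdot T\cdot V_B\subset K$. Thus $p_Bfp_A$ vanishes on $Q$, and the case of $p_Afp_B$ is symmetric. \fin

\section{Duality and Whitehead products}

Let $(L,\omega)$ be a Poincar\'e pair. Write $\omega_2=\sum u_i\otimes v_i$, where $(u_i)$ and $(v_i)$ are homogeneous bases of $V$. The form on $V$ is defined by $\langle u_i,v_j\rangle=\delta_{ij}$. It is symmetric up to sign on homogeneous elements. For an endomorphism $g$ of $V$ of degree $0$ we have
$$
(1\otimes g)(\omega_2)=\sum_\alpha x_\alpha\otimes y_\alpha
\quad\Longleftrightarrow\quad
g(v)=\sum_\alpha\langle x_\alpha,v\rangle\, y_\alpha\ \hbox{ for all }v. \eqno(1)
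$$
Since $V_{n-1}=0$, boundaries of degree $n-2$ lie in $L^{\geq3}$. So the form depends only on the homology class of $\omega$.

The ideal $I$ is free on $V$ both as a left and as a right $T$-module. Multiplication is thus an isomorphism of complexes $I\otimes_TI\cong I^2$, and we may regard $\omega$ as a cycle of $I\otimes_TI$. For a differential left $T$-module $N$ put
$$D:\mathrm{Hom}_T(I,N)\to I\otimes_TN,\qquad D(f)=(1\otimes f)(\omega).$$
With the Koszul sign rule, $dD(f)=D([d,f])$.

\head{Lemma 4.} {\sl The map $D$ is bijective.}

\head{Proof.} Its source is $\mathrm{Hom}(V,N)$ and its target is $V\otimes N$. Write $D=D_0+D_+$, where $D_0$ comes from the words of length two in $\omega$ and $D_+$ from the longer words. As $\omega_2$ is nondegenerate, $D_0$ maps $\mathrm{Hom}(V_q,N)$ bijectively to $V_{n-2-q}\otimes N$.

We only use the lemma for the adjoint module $N=L$. In this case $D_0$ is an isomorphism of filtered spaces for the word length filtration of $N$, and $D_+$ raises this filtration. So $D$ is inverted by a convergent geometric series. The same proof applies whenever $N$ is complete for the $I$-adic filtration, and the lemma is to be understood for such $N$. \fin

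A $T$-linear map $f:I\to L$ of degree $0$ restricts to a derivation of $L$, because
$$f([x,y])=[x,f(y)]-(-1)^{|x||y|}[y,f(x)]=[x,f(y)]+[f(x),y].$$
If $\mu:I\otimes_TL\to L$ is the adjoint action, then $f(\omega)=\mu D(f)$. The image of $D(f)$ in $V\otimes V$ is $(1\otimes\bar f)(\omega_2)$. Taking $f=D^{-1}(\xi)$ we obtain:

\head{Lemma 5.} {\sl Let $\xi\in I\otimes_TL$ be a cycle of degree $n-2$, with image $\bar\xi\in V\otimes V$. There is a derivation $\theta$ of $L$ of degree $0$ such that
$$[d,\theta]=0,\qquad\theta(\omega)=\mu(\xi),\qquad(1\otimes\bar\theta)(\omega_2)=\bar\xi.$$}

\head{Proof of Proposition 1.} Let $C$ be the space of cycles of $L$. The map
$$(C\widehat\otimes C)\oplus L\to L,\qquad(z\otimes w,\,y)\mapsto[z,w]+dy$$
has closed image, so its image is $W(L)$. A boundary of degree $n-2$ changes neither the quadratic part nor the isomorphism class of a pair. We may therefore suppose that $\eta$ is the bracket of some $\zeta\in C\widehat\otimes C$, and we may take $\zeta$ graded antisymmetric. The image $\xi$ of $\zeta$ in $I\otimes_TL$ is a cycle, and
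$$\mu(\xi)=\eta,\qquad\bar\xi=\tfrac12\eta_2.$$

Define $\nu:V\to V$ by $(1\otimes\nu)(\omega_2)=\eta_2$. By (1) and the hypothesis on $Y$, we have $\nu(V)\subset Y$ and $\nu(Y)=0$. In particular $\nu^2=0$.

Put $\omega_t=\omega+t\eta$. Its quadratic part is $(1\otimes(1+t\nu))(\omega_2)$, and $1+t\nu$ has the inverse $1-t\nu$. So $(L,\omega_t)$ is a Poincar\'e pair for all $t$. Apply Lemma 5 to $\omega_t$ and $\xi$. We obtain derivations $\theta_t$ with
$$[d,\theta_t]=0,\qquad\theta_t(\omega_t)=\eta,\qquad\bar\theta_t=\tfrac12\nu(1-t\nu)=\tfrac12\nu.$$
The geometric series in the proof of Lemma 4 shows that $\theta_t$ is polynomial in $t$ on each quotient $L/L^{\geq m}$.

Give weight $3$ to $Y$ and weight $2$ to a graded complement of $Y$ in $V$. Let $F^m$ be the part of $L$ of weight at least $m$. Brackets have weight at least $4$. Hence $F^m$ is a differential ideal and $\theta_t(F^m)\subset F^{m+1}$. On each finite dimensional quotient $L/F^m$, Picard iteration for
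$$\frac{d\varphi_t}{dt}=\theta_t\varphi_t,\qquad\varphi_0=\mathrm{id}$$
stops after finitely many steps and gives a polynomial solution. These solutions are compatible and define a linear automorphism $\varphi_t$ of $L$.

A polynomial solution of $y'=\theta_t y$ is determined by its value at $0$. Each of the following equalities compares two solutions with the same initial value:
$$\varphi_t[x,y]=[\varphi_tx,\varphi_ty],\qquad\varphi_t(dx)=d\varphi_t(x),\qquad\varphi_t(\omega)=\omega_t.$$
So they hold, and $\varphi_1$ is the required isomorphism. \fin

Every $\eta\in W(L)$ of degree $n-2$ has $\eta_2\in Z\otimes Z$. We shall apply Proposition 1 in two cases: when $\eta_2=0$, with $Y=0$, and when the pair is reduced, with $Y=Z$.

\section{A Lie model for the connected sum}

We recall the standard passage from cochain algebras to Lie algebras. Let $R$ be a commutative cochain algebra with connected, finite dimensional cohomology. Its minimal Sullivan model is connected and unique up to isomorphism, \cite{FHT}. Homotopy transfer from the augmentation ideal of this model makes $H^+(R)$ a minimal $C_\infty$-algebra. Dually, we obtain a minimal Lie algebra $\cL(R)$ on the desuspension of the dual of $H^+(R)$. The following facts are the usual properties of transfer and of the bar-cobar construction, \cite{Ka}, \cite[Chapters 10 and 11]{LV}.
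\begin{enumerate}
\item The quadratic part of the differential of $\cL(R)$ is dual to the cup product.
\item A morphism $R\to R'$ induces a morphism $\cL(R')\to\cL(R)$ whose linear part is dual to the map in cohomology.
\item Every minimal Lie algebra is of the form $\cL(R)$. An isomorphism $\cL(R')\cong\cL(R)$ yields quasi-isomorphisms joining $R$ and $R'$ which induce the dual of its linear part.
\item The Lie algebra of a wedge is the free product of the Lie algebras, since the augmentation ideal of the wedge is modelled by the product of the augmentation ideals.
\end{enumerate}

\head{Proof of Proposition 2.} If $R$ represents a type, then $\cL(R)=\LL(V\oplus\bk e)$, where $e$ is the desuspended fundamental class, of degree $n-1$. For degree reasons $L=\LL(V)$ is stable under $d$ and contains $\omega=de$. Poincar\'e duality says that $\omega_2$ is nondegenerate. So $(L,\omega)$ is a Poincar\'e pair, and all Poincar\'e pairs arise in this way.

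An isomorphism of pairs with $\varphi(\omega)=\omega'+dy$ extends by $\varphi(e)=e'+y$. Conversely, let $\varphi:\LL(V\oplus\bk e)\to\LL(V'\oplus\bk e')$ be an isomorphism with $\bar\varphi(e)=e'$. For degree reasons it restricts to an isomorphism $L\to L'$, and
$$\varphi(e)=u\cdot e'+y.$$
Here $y\in L'$, the element $u\in1+I'$ has degree $0$, and the dot is the adjoint action. Thus $\varphi(\omega)=u\cdot\omega'+dy$. Elements of degree $0$ are cycles, so $u\cdot\omega'-\omega'$ belongs to $W(L')$. Its quadratic part is zero. By Proposition 1 the pairs are isomorphic.

Finally the pinch map $M\#N\to M\vee N$ induces a morphism
$$\varphi:\LL(V\oplus\bk e)\to\LL(V_M\oplus\bk e_M)\ast\LL(V_N\oplus\bk e_N).$$
Its linear part maps $V$ isomorphically to $V_M\oplus V_N$ and sends $e$ to $e_M+e_N$. So $\varphi$ restricts to an isomorphism $L\to L_M\ast L_N$. As before, $\varphi(\omega)=u\cdot\omega_M+u'\cdot\omega_N+dy$ with $u,u'\in 1+I$ of degree $0$. Proposition 1 allows us to replace this cycle by $\omega_M+\omega_N$. \fin

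We use this bijection to define the connected sum of arbitrary types.

\section{The elementary summand}

An elementary pair is the same thing as a graded vector space $V$ with a nondegenerate form of the appropriate symmetry. We show that the elementary summand of a pair is the nondegenerate quotient $Z/(Z\cap Z^\perp)$.

\head{Proof of Proposition 3.} {\it Existence.} Choose a graded complement $U$ of $Z\cap Z^\perp$ in $Z$. The form is nondegenerate on $U$. Choose homogeneous cycles $x_\alpha$, $y_\alpha$ of $L$ whose linear parts are bases of $U$ with $\langle\bar x_\alpha,\bar y_\beta\rangle=\delta_{\alpha\beta}$.

Apply Lemma 5 to $\xi=\sum x_\alpha\otimes y_\alpha$. By (1), the linear part of the resulting derivation is the projector onto $U$ along $U^\perp$. Lemma 1 then provides a minimal subalgebra $A$ generated by a lift of $U^\perp$. Let $B$ be the free Lie algebra on the $y_\alpha$, with zero differential. The morphism $A\ast B\to L$ has bijective linear part, so $L=A\ast B$.

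Put $\omega_A=e_A\omega$, and let $\omega_B$ be the component of length two of $e_B\omega\in B$. By Lemmas 3 and 2, $\omega-e_A\omega-e_B\omega$ lies in $W(L)$. Its quadratic part vanishes because $U$ and $U^\perp$ are orthogonal. The element $e_B\omega-\omega_B$ has the same two properties. Proposition 1 gives
$$(L,\omega)\cong(A,\omega_A)\#(B,\omega_B).$$
The second pair is elementary. The first is reduced, since $Z_A\subset Z\cap U^\perp=Z\cap Z^\perp$.

\vspace{2mm}
{\it Uniqueness.} Suppose that $L=A\ast B=A'\ast B'$ and that $\omega$ is homologous to both $\omega_A+\omega_B$ and $\omega_{A'}+\omega_{B'}$. Suppose that the pairs on $A$, $A'$ are reduced and that those on $B$, $B'$ are elementary.

We have $Z=Z_A\oplus V_B$, and $Z_A=Z\cap Z^\perp$ is the radical of $Z$. The same holds for $A'$ and $B'$. Hence $V_B$ and $V_{B'}$ are both isometric to $Z/(Z\cap Z^\perp)$, and the elementary pairs are isomorphic.

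Moreover $V_A\cap V_{B'}\subset V_A\cap Z=Z_A$, and $V_{B'}$ meets the radical trivially. So $V_A\cap V_{B'}=0$, and $e_{A'}$ restricts to an isomorphism $A\to A'$. Up to a boundary,
$$\omega_{A'}-e_{A'}(\omega_A)=e_{A'}(\omega_B).$$
The right hand side lies in $W(A')$, because $\omega_B$ is a sum of brackets of cycles. As $(A',\omega_{A'})$ is reduced, Proposition 1 shows that it is isomorphic to $(A',e_{A'}\omega_A)$, and hence to $(A,\omega_A)$. \fin

\section{The prime decomposition}

\head{Proof of Theorem 2.} Let $L=A\ast B$. By Lemmas 3 and 2, $\omega-e_A\omega-e_B\omega$ lies in $W(L)$. Since the pair is reduced, Proposition 1 shows that $(L,e_A\omega+e_B\omega)$ is a Poincar\'e pair isomorphic to $(L,\omega)$. Its quadratic part is block diagonal, so both blocks are nondegenerate. This proves the first assertion.

A connected sum is reduced if and only if both summands are. Induction on $\dim V$ gives a decomposition into indecomposable reduced pairs. By the first assertion, the Lie algebra of such a pair is not a non-trivial free product.

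For uniqueness, let $\cA\subset\mathrm{End}(V)$ be the algebra of linear parts of module endomorphisms of $I$. It contains $\bar e_A=\bar p_A$ for every decomposition $L=A\ast B$. By Lemma 2 it preserves $Z$. Therefore
$$\cN=\{g\in\cA\ :\ g(V)\subset Z,\ g(Z)=0\}$$
is a two-sided ideal of $\cA$, and $\cN^2=0$. We write $\equiv$ for congruence modulo $\cN$.

\head{Lemma 6.} {\sl Let $L=A\ast B=C\ast C'$, and put $a=\bar e_A$, $c=\bar e_C$.
\begin{enumerate}
\item The class of $a$ is central in $\cA/\cN$.
\item If $A$ is not a non-trivial free product, then $ac\equiv0$ or $ac\equiv a$.
\end{enumerate}}

\head{Proof.} Let $f$ be a module endomorphism of $I$. By Lemma 3, $p_Bfp_A(\omega)\in P$. Taking quadratic parts and using Lemma 2, we find
$$\bigl(1\otimes(1-a)\bar fa\bigr)(\omega_2)\in Z\otimes Z.$$
Since $Z$ is isotropic, (1) shows that $(1-a)\bar fa\in\cN$. In the same way $a\bar f(1-a)\in\cN$. Thus $a\bar f\equiv\bar fa$.

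Now consider the endomorphisms $g=e_Ae_C$ and $g'=e_Ae_{C'}$ of $A$. On $V_A$ we have $\bar g=aca$ and $\bar g'=1-\bar g$. By the first part $aca\equiv ac$ is idempotent modulo $\cN$, so $(\bar g-\bar g^2)^2=0$. Hence $V_A$ is the direct sum of the generalized eigenspaces of $\bar g$ for $1$ and $0$. These are $\bigcap_m\bar g^m(V_A)$ and $\bigcap_m\bar g'^m(V_A)$. By Lemma 1 they have lifts generating minimal subalgebras of $A$, and $A$ is the free product of these subalgebras.

One of the two eigenspaces is therefore zero. So $aca$ or $a-aca$ is nilpotent. Being idempotent modulo $\cN$, this element lies in $\cN$. \fin

Consider two decompositions into indecomposable reduced pairs. We may write
$$L=A_1\ast\cdots\ast A_r=C_1\ast\cdots\ast C_s,$$
where the summands are $(A_i,e_{A_i}\omega)$ and $(C_j,e_{C_j}\omega)$, and where $\omega$ is homologous to $\sum_i e_{A_i}\omega$. Put $a_i=\bar e_{A_i}$ and $c_j=\bar e_{C_j}$. These are nonzero idempotents, so none of them lies in $\cN$.

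Since $\sum c_j=1$, for each $i$ there is a $j$ with $a_ic_j\not\equiv0$. Lemma 6, applied to $A_i$ and then to $C_j$, gives $a_i\equiv a_ic_j\equiv c_j$. The index $j$ is unique because the $c_j$ are orthogonal. By symmetry $r=s$, and after renumbering $a_i\equiv c_i$ for all $i$.

Then $a_ic_ia_i$ is unipotent on $V_{A_i}$ and $c_ia_ic_i$ is unipotent on $V_{C_i}$. So $e_{C_i}$ restricts to an isomorphism $A_i\to C_i$.

It remains to compare the cycles. Fix $i$, let $l\neq i$ and put $h=e_{C_i}e_{A_l}$. By Lemma 3, the maps $e_{C_i}=p_{C_i}$ and $e_{A_l}=p_{A_l}$ are commuting idempotents on $Q$. So $h$ is idempotent on $Q$, and
$$h(\omega)-h^m(\omega)\in P\qquad\hbox{for all }m\geq1.$$
On the other hand $\bar h=c_ia_l\equiv a_ia_l=0$, so $\bar h^2=0$. Therefore $h^{2m}(I)\subset I^{2^m}$, and $h^m(\omega)$ tends to zero. As $P$ is closed, $h(\omega)\in P$. By Lemma 2, $h(\omega)\in W(L)$. Applying $e_{C_i}$ we get $h(\omega)\in W(C_i)$.

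Summing over $l\neq i$ gives
$$e_{C_i}\omega-e_{C_i}(e_{A_i}\omega)\in W(C_i).$$
The pair $(C_i,e_{C_i}\omega)$ is reduced. By Proposition 1 it is isomorphic to $(C_i,e_{C_i}e_{A_i}\omega)$, and hence to $(A_i,e_{A_i}\omega)$. \fin

\head{Proof of Theorem 1.} By Propositions 2 and 3, $\cP_n(\bk)$ is the product of the monoid of reduced pairs and the monoid $\cE$ of elementary pairs. The first is free by Theorem 2.

An elementary pair is determined by the dimensions of the spaces $V_{a-1}$ with $1\leq a<n/2$ and, if $n$ is even, by the form on $V_{n/2-1}$. The dimensions contribute a free monoid, generated by the types of $S^a\times S^{n-a}$. If $n\equiv2\pmod4$ the middle form is alternating, and contributes one more free generator. If $4\mid n$ it is an arbitrary nondegenerate symmetric form. This gives the structure of $\cE$, and so that of $\cP_n(\bk)$.

Cancellation now follows from Witt's cancellation theorem for quadratic forms. The monoid of quadratic forms is free on $\langle1\rangle$ and $\langle-1\rangle$ over $\mathbb R$, and on $\langle1\rangle$ over $\mathbb C$. \fin

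\head{Proof of Theorem 3.} For $\lambda\in\mathbb Q^\times$ and $X=(L,\omega)$, put $\lambda X=(L,\lambda\omega)$. This is an action of $\mathbb Q^\times$ on $\cP_n(\mathbb Q)$ by monoid automorphisms, and it preserves reduced pairs and elementary pairs. By Poincar\'e duality, an endomorphism of nonzero degree of a minimal Sullivan model of $X$ is a quasi-isomorphism. So an endomorphism of degree $\lambda$ exists if and only if $\lambda X\cong X$.

Let $X$ and $X'$ be the types of $M$ and $N$, and suppose that $\lambda(X\#X')\cong X\#X'$. By Proposition 3 and Theorem 2, $\lambda$ permutes the finitely many isomorphism classes of indecomposable reduced summands of $X\#X'$. Some power $\lambda^m$, with $m\geq1$, fixes each of them.

A square $\kappa^2$ fixes every elementary pair, by means of the automorphism $v\mapsto\kappa v$. Hence $\lambda^{2m}X\cong X$. As $M$ is rationally inflexible, $\lambda^{2m}=1$ and $\lambda=\pm1$. \fin

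\head{Remark.} The decomposition cannot be read from the cohomology algebra. Consider a $7$-manifold with Sullivan model $\bigwedge(x,y,u,v,w)$, where $|x|=|y|=2$ and
$$du=x^2,\qquad dv=xy,\qquad dw=y^2.$$
It has the cohomology algebra of $(S^2\times S^5)\#(S^2\times S^5)$. Its rational homotopy vanishes in degree $5$, so its pair is reduced. A non-trivial proper summand would be reduced and would have one generator of degree $1$ and one of degree $4$. But the differential of such a Lie algebra is zero, so it cannot be reduced. The type is therefore indecomposable.

\end{document}
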